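# A direct proof of the Forni–Goldman mixing theorem, for every stratum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Teichmüller flow, lifted to the flat bundle of character varieties of a compact connected Lie group, is mixing over every component of every stratum. For the top stratum, one Hopf argument replaces the chain of ergodic theorems used by Forni and Goldman. For general strata their proof has a known gap, which we close using Dehn twists about flat cylinders. We also give a short proof of the Goldman–Pickrell–Xia theorem, so that ergodicity is assumed neither for the base nor for the fibre.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$, with fundamental group $\pi$ and mapping class group $\mathrm{Mod}$. Let $G$ be a compact connected Lie group. Let $X$ be a connected component of $\mathrm{Hom}(\pi,G)/G$, with its symplectic probability measure $\nu$.

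Let $Q$ be a connected component of a stratum of unit-area holomorphic quadratic differentials. Squares of Abelian differentials are allowed. The Teichmüller flow $g_t$ preserves the Masur–Veech measure $\mu$, which is smooth and finite [M1, V].

Choose a component $\widetilde Q$ of the preimage of $Q$ among marked differentials. Its stabilizer $\Gamma\subset\mathrm{Mod}$ is the *monodromy group*. The flat $X$-bundle over $Q$ and the lifted flow are
$$E=(\widetilde Q\times X)/\Gamma,\qquad \Phi_t(q,\rho)=(g_tq,\rho).$$

**Theorem.** *For all $G$, $X$ and $Q$, the flow $\Phi_t$ is strongly mixing for the probability measure on $E$ induced by $\mu\times\nu$.*

### Previous results

This is the main theorem stated by Forni and Goldman [FG]. Their argument combines four results:

- ergodicity of $\mathrm{Mod}$ on character varieties, due to Goldman [G2] and Pickrell–Xia [PX], applied to $G\times G$;
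- the Masur–Veech ergodicity theorem;
- the multiplier criterion for weak mixing;
- Moore's theorem on $\mathrm{SL}(2,\mathbb R)$-actions.

Gadre and Matheus observed that the argument needs the full mapping class group, whereas in general only $\Gamma$ is available. Forni, Goldman, Lawton and Matheus [FGLM] report this observation, restate the theorem for the top stratum only, and pose the repair of the proof as an open question. I know of no earlier proof of the full statement.

### What is new

Write $T_\gamma$ for the Dehn twist about a simple closed curve $\gamma$. Say that a subgroup $\Lambda\subset\mathrm{Mod}$ *splits* if $\prod T_{\gamma_i}^{n_i}\in\Lambda$ implies that every $T_{\gamma_i}\in\Lambda$. Here the $\gamma_i$ are disjoint, essential and pairwise non-isotopic, and all $n_i\neq0$.

We prove four propositions.

**A.** *For any probability-preserving action of $\Gamma$ on a space $X$, the flow $\Phi_t$ is mixing if and only if the action is ergodic.*

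**B.** *If $G$ is semisimple, the stabilizer in $\mathrm{Mod}$ of any $f\in L^2(X)$ splits.*

**C.** *The only splitting subgroup containing $\Gamma$ is $\mathrm{Mod}$. Moreover, the curves $\gamma$ with $T_\gamma\in\Gamma$ span $H_1(S;\mathbb Q)$.*

**D** (Goldman, Pickrell–Xia)**.** *If $G$ is semisimple, $\mathrm{Mod}$ acts ergodically on $X$.*

For the top stratum $\Gamma=\mathrm{Mod}$, so A alone deduces mixing from the theorem of [PX]. It dispenses with $G\times G$, weak mixing, the multiplier criterion and Moore's theorem. Masur–Veech ergodicity becomes the special case in which $X$ is a point.

Propositions B and C treat all other strata at once and answer the question in [FGLM]. They require neither the classification of components of strata nor the computation of $\Gamma$.

Proposition D is known, and a reader who accepts it can stop after §5. The proof in §6 follows the outline of [PX]. It replaces their two codimension estimates by computations at Coxeter elements and unique factorization.

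The weak-limit form of Hopf's argument is due to Babillot [Ba] and Coudène [C]. Passing from Dehn twists to twist flows is Goldman's idea [G2]. Bouilly [Bo] split multitwists in his study of the Torelli group. The separate Weil–Petersson theorem of [FG] is not considered here.

**Convention.** A smooth vector field *kills* a locally integrable function if the distributional derivative along it is zero. The fields killing $f$ are closed under brackets and under multiplication by smooth functions. If they span the tangent spaces of a connected open set, then $f$ is a.e. constant there.

## 2. Proof of A

Let $(\hat S,\omega)$ be the orienting double cover of $q$, with the preimages of the zeros marked. If $q$ is a square, take $\hat S=S$ and $\omega^2=q$. The relative cohomology class $[\omega]=x+iy$ gives the period coordinates; for a double cover we use anti-invariant classes.

The area is proportional to the intersection product $x\cdot y$, and $g_t(x,y)=(e^tx,e^{-t}y)$. The tangent bundle of $\widetilde Q$ is the sum of the flow direction and the smooth invariant bundles
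$$V^s=\{(0,v):x\cdot v=0\},\qquad V^u=\{(u,0):u\cdot y=0\}.$$

We use the continuous $\Gamma$-invariant norm of Avila–Gouëzel–Yoccoz [AGY, §2.2]:
$$\|(u,v)\|=\sup_\sigma\frac{|u(\sigma)+iv(\sigma)|}{|x(\sigma)+iy(\sigma)|},$$
where $\sigma$ runs over the saddle connections of $\omega$.

**Contraction.** For $\xi=(0,v)\in V^s$,
$$\|Dg_t\,\xi\|=\sup_\sigma\frac{|v(\sigma)|}{|e^{2t}x(\sigma)+iy(\sigma)|}.\tag{1}$$
This is non-increasing in $t$. We claim that it tends to $0$ for a.e. $q$.

Masur's criterion [M2] says that the vertical flow is uniquely ergodic if there are no vertical saddle connections and the $g_t$-orbit returns to a compact set at arbitrarily large times. By Poincaré recurrence, it applies to $\omega$ for a.e. $q$.

Fix such a $q$, and suppose the ratio in (1) is at least $\varepsilon>0$ along $t_j\to\infty$ and $\sigma_j$. Then
$$\varepsilon|\sigma_j|\le|v(\sigma_j)|\le\|\xi\|\,|\sigma_j|,\qquad \varepsilon e^{2t_j}|x(\sigma_j)|\le\|\xi\|\,|\sigma_j|.$$
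So the directions of the $\sigma_j$ tend to the vertical, and their lengths tend to infinity.

Away from the marked points, any weak limit of their normalized length measures is invariant under the vertical flow. It is therefore a multiple of area. Represent $v$ by a closed form vanishing near the marked points. It follows that every limit of $v(\sigma_j)/|\sigma_j|$ is a multiple of $x\cdot v=0$, a contradiction.

The same argument applies to $V^u$ as $t\to-\infty$.

**Hopf's argument.** Regard elements of $L^2(E)$ as $\Gamma$-invariant functions on $\widetilde Q\times X$, and put $U_tF=F\circ\Phi_t$. Let $\mathcal H^s$ consist of those $F$ for which all functions
$$q\mapsto\int F(q,\rho)h(\rho)\,d\nu(\rho),\qquad h\in L^2(X),$$
are killed by the smooth sections of $V^s$. Define $\mathcal H^u$ likewise. Both are closed $U_t$-invariant subspaces.

The functions $F=\sum_{\gamma\in\Gamma}\varphi(\gamma q)h(\gamma\rho)$, with $\varphi\in C_c^\infty(\widetilde Q)$ and $h$ bounded, span a dense subspace of $L^2(E)$. By proper discontinuity, each satisfies $|dF(\xi)|\le C\|\xi\|$ for all vectors $\xi$ tangent to $\widetilde Q$.

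By contraction, the derivative of $U_tF$ along a section of $V^s$ tends to $0$ a.e. and is locally bounded uniformly in $t\geq0$. Hence every weak limit of $U_tF$ as $t\to+\infty$ lies in $\mathcal H^s$. By density and symmetry, for all $F\in L^2(E)$ and as $t\to+\infty$,
$$\langle U_tF,\psi\rangle\to0\ \text{ if }\psi\perp\mathcal H^s,\qquad\langle U_{-t}F,\psi\rangle\to0\ \text{ if }\psi\perp\mathcal H^u.$$

Now let $\psi\perp\mathcal H^u$, and let $F'$ be the component of $F$ orthogonal to $\mathcal H^u$. The second limit gives
$$\langle U_tF,\psi\rangle=\langle F',U_{-t}\psi\rangle\to0.$$
Thus $\langle U_tF,\psi\rangle\to0$ for every $\psi\perp\mathcal H^s\cap\mathcal H^u$.

The bracket of the fields $(0,x)\in V^s$ and $(y,0)\in V^u$ spans the flow direction. Since $\widetilde Q$ is connected, elements of $\mathcal H^s\cap\mathcal H^u$ do not depend on $q$. They are the $\Gamma$-invariant functions on $X$. If all of these are constant, we have proved mixing. Otherwise $\Phi_t$ has a nonconstant invariant function. ∎

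## 3. Proof of B

Let $K$ be the simply connected cover of $[G,G]$, with Lie algebra $\mathfrak k$. Let $Z$ be the identity component of the centre of $G$. Put
$$\kappa_h:K^{2h}\to K,\qquad \kappa_h(a_1,b_1,\dots,a_h,b_h)=\prod_i[a_i,b_i].$$
Call a tuple or representation in a semisimple group *irreducible* if its centralizer is finite. We use the standard description of representation spaces [G1, HL, Ra]:

- The regular points of $\kappa_h$ are the irreducible tuples.
- The components of $\mathrm{Hom}(\pi,G)$ are indexed by $\tau\in\ker(K\to G)$. The component $\mathcal R$ over $X$ is finitely covered by $\kappa_g^{-1}(\tau)\times Z^{2g}$.
- The class of $\nu$ is the image of the Lebesgue class on the part of this cover where the first factor is irreducible.
- For semisimple $G$, the irreducible $\rho\in\mathcal R$ form a connected real-analytic manifold $\mathcal R^*$, with tangent spaces $Z^1(\pi;\mathfrak k_{\mathrm{Ad}\rho})$.

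Assume in this section that $G$ is semisimple. A *generator* of a torus means an element whose powers are dense.

**Lemma 1.** *Let $M$ be a homeomorphism of a compact metric space $\Omega$ preserving a Borel probability measure. Let $\psi:\Omega\to\Omega$ be measurable, with null preimages of null sets. Suppose that for a.e. $p$ there are a torus $U$, a generator $u$, an element $z\in U$ and a continuous map $j:U\to\Omega$ such that*
$$M^kp=j(u^k),\qquad M^k\psi(p)=j(u^kz)\qquad(k\ge0).$$
*Then every $M$-invariant $L^2$ function is $\psi$-invariant.*

*Proof.* For continuous $F$, the Birkhoff averages at $p$ and at $\psi(p)$ both tend to $\int_UF\circ j$, by Weyl equidistribution. So the limit of the averages is $\psi$-invariant. By the ergodic theorem, these limits are dense among the $M$-invariant $L^2$ functions. Pass to an a.e. convergent sequence. ∎

Fix a maximal torus $\mathbb T\subset K$, with Lie algebra $\mathfrak t$ of dimension $r$. Fix a generator $t$ of $\mathbb T$, and an element $n\in N(\mathbb T)$ representing a Coxeter element.

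Write $\mathfrak z(k)$ for the fixed space of $\mathrm{Ad}\,k$. Its dimension is at least $r$, with equality exactly when $k$ is regular. Part (a) of the next lemma is Gotô's classical argument.

**Lemma 2.**

(a) *The map $s\mapsto[n,s]$ is a finite covering $\mathbb T\to\mathbb T$. Hence every element of $K$ is a commutator, and every element of $n\mathbb T$ is $\mathbb T$-conjugate to $n$.*

(b) *The element $n$ is regular. As $k$ ranges over any dense subset of $n\mathbb T$, the spaces $\mathfrak z(k)$ span $\mathfrak t^\perp$.*

*Proof.* A Coxeter element fixes no nonzero vector of $\mathfrak t$ and has exactly $r$ orbits on the roots [B, V §6 and VI §1.11]. The first fact gives (a).

On the sum of the complex root lines in one orbit, $\mathrm{Ad}\,n$ has at most one fixed line. A nonzero fixed vector there has all its components nonzero. Since $\dim\mathfrak z(n)\ge r$, every orbit contributes such a line.

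So $n$ is regular, and the $\mathbb T$-conjugates of $\mathfrak z(n)$ span $\mathfrak t^\perp$. A dense set of conjugates has the same span. ∎

**Lemma 3.** *Let $P\subset S$ be a pair of pants with essential boundary curves. Almost every $\rho\in\mathcal R^*$ is irreducible on $P$.*

*Proof.* Reducibility on $P$ is an analytic condition, so one irreducible example suffices. We construct a flat $K$-bundle on $S$ minus a point outside $P$, with holonomy $\tau$ about that point.

On $P$ take boundary holonomies $n,\ n^{-1}t,\ t^{-1}$. Their common centralizer is finite. By Lemma 2(a), the bundle extends over each component of $S\setminus P$:

- Over a component of positive genus, any boundary data extend, because every element is a commutator. We put the puncture in such a component if there is one.
- If a component is an annulus, label the boundary of $P$ so that the annulus joins the first two curves. The bundle extends because $n$ is conjugate to $(n^{-1}t)^{-1}$. The other component has positive genus.
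- If $S\setminus P$ is a pair of pants, use the mirror image of the bundle on $P$, with $n$ replaced by its conjugate $\tau^{\pm1}n$. This produces the required holonomy at the puncture. ∎

*Proof of B.* Let $\gamma_1,\dots,\gamma_k$ be disjoint, essential and pairwise non-isotopic, with union $\gamma$. Each component of $S\setminus\gamma$ contains a pair of pants as in Lemma 3. So for a.e. $\rho$, with coefficients in the orthogonal local system $\mathfrak k_{\mathrm{Ad}\rho}$,
$$H^2(S,\gamma)\cong H_0(S\setminus\gamma)=0.$$
Therefore $H^1(S)$ surjects onto $H^1(\gamma)=\bigoplus_i\mathfrak k/(1-\mathrm{Ad}\,\rho(\gamma_i))\mathfrak k$. Equivalently, the map
$$\mathcal R^*\times G^k\to G^k,\qquad(\rho,(s_i))\mapsto(s_i\rho(\gamma_i)s_i^{-1})$$
is a submersion almost everywhere.

By the Weyl integration formula, almost every element of $G^k$ generates a maximal torus. Hence
$$(\rho(\gamma_i))_i\text{ generates a maximal torus }U\subset G^k\text{ for a.e. }\rho.\tag{2}$$
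If all $n_i\ne0$, then $u=(\rho(\gamma_i)^{n_i})_i$ also generates $U$.

Cut the flat bundle along the $\gamma_i$ and reglue it by $z\in U$. This defines a continuous map $j:U\to X$. In this parametrization $T_{\gamma_i}$ multiplies $z_i$ by $\rho(\gamma_i)$, and $M=\prod T_{\gamma_i}^{n_i}$ multiplies $z$ by $u$. Apply Lemma 1 with $\psi=T_{\gamma_i}$. ∎

## 4. Proof of C

We use the following facts from [FM, Chapters 3–5].

- *Chain relations.* For a chain of two curves, $(T_aT_b)^6$ is the twist about the boundary of its neighbourhood. For a chain of three, $(T_aT_bT_c)^4$ is the product of the two boundary twists.
- *Lantern relation.* In a four-holed sphere, take three curves with pairwise intersection number two. The product of their twists, suitably ordered, is the product of the four boundary twists.
- *One-holed tori.* The twists about two curves meeting once generate a group that is transitive on the nonseparating curves of their neighbourhood.
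- *Lickorish's theorem.* The twists about the standard $3g-1$ nonseparating curves generate $\mathrm{Mod}$.

### Cylinder curves

A *cylinder curve* is a simple closed geodesic that avoids the zeros on some surface in $\widetilde Q$. Shearing a flat cylinder around such a curve $\gamma$ through a full turn gives a path in $\widetilde Q$ from $q$ to $T_\gamma q$. Hence $T_\gamma\in\Gamma$.

Every component of every stratum contains a surface consisting of a single horizontal cylinder [Z]. Take such a surface in $\widetilde Q$, with core curve $c$. The two boundary circles of the cylinder are divided into intervals, which are glued in pairs to form *edges*.

Call an edge *top* or *bottom* if both its intervals lie on that circle, and *crossing* otherwise. The top edges and the bottom edges have the same total length, so one kind occurs only if the other does. We remain in $\widetilde Q$ when we rotate a boundary circle, or vary the lengths subject to this equation and rescale.

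Let $A$ be the cylinder, slightly shrunk. Attach a band $B_e$ to $A$ across each edge $e$. The complement of $A\cup\bigcup B_e$ consists of discs around the zeros. Besides $c$, we need two kinds of cylinder curve.

1. For a crossing edge $e$, a straight segment joining the midpoints of its two intervals closes up to a cylinder curve $b_e$. Any two of these can be chosen disjoint, with the first prescribed.

2. Let $e^+$ be a top edge and $e^-$ a bottom edge. Lengthen them equally until their intervals cover more than half of each circle. Their gluings extend to reflections $s\mapsto\alpha^\pm-s$ of the circles.

   Exactly two rotations of the bottom circle make $\alpha^-=\alpha^+$, and they differ by half a turn. For either rotation, some $s$ lies inside an interval of $e^+$ and inside an interval of $e^-$. The vertical segments at $s$ and $\alpha^+-s$ then close up.

   This gives two cylinder curves $m,m'$ in the four-holed sphere $A\cup B_{e^+}\cup B_{e^-}$. Each passes once over both bands, and they differ by a half twist along $c$. So $c,m,m'$ satisfy the lantern relation.

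The group $H_1(A\cup\bigcup B_e)/\langle c\rangle$ is free on the edges. With suitable orientations, $b_e,m,m'$ represent $e$, $e^++e^-$ and $e^+-e^-$. Hence cylinder curves span $H_1(S;\mathbb Q)$, which is the second assertion of C.

### Generating the mapping class group

Let $\Lambda\supset\Gamma$ split. Call a curve $\gamma$ *good* if $T_\gamma\in\Lambda$; inessential curves are good. The group $\Lambda$ preserves the set of good curves. If a product of positive twists about disjoint curves lies in $\Lambda$, then all these curves are good: discard the inessential ones and merge the isotopic ones.

Consider a simple arc with both ends on the same side of a curve $s$ and interior disjoint from $s$. A neighbourhood of their union is a pair of pants with one boundary parallel to $s$. Call the other two boundaries the *side curves* of the arc. By the lantern relation, the side curves of every top or bottom band, taken with $s=c$, are good.

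**Lemma 4.** *Let $s$ be a good essential separating curve, and $Y$ one of its sides. Suppose $Y$ is cut into discs by disjoint arcs whose side curves are good. Then every nonseparating curve in $Y$ is good.*

*Proof.* Collapse $s$ to a point $p$, obtaining a closed surface $\hat Y$. The arcs become simple loops that generate $\pi_1(\hat Y,p)$ and meet only at $p$.

If $Y$ has genus one, two of these loops cross at $p$. So $Y$ contains two good curves meeting once, and we are done.

Suppose the genus is at least two. The map $\mathrm{Mod}(Y)\to\mathrm{Mod}(\hat Y,p)$ has kernel $\langle T_s\rangle\subset\Lambda$. Pushing $p$ along a simple loop gives $T_dT_{d'}^{-1}$, where $d,d'$ are its side curves [FM, §§3.6, 4.2]. Thus the image of $\Lambda\cap\mathrm{Mod}(Y)$ contains the pushes along a generating set, and hence all pushes.

It follows that $T_dT_{d'}^{-1}\in\Lambda$ for the side curves of *every* arc in $Y$. Any nonseparating curve $d\subset Y$ is such a side curve. Its partner $d'$ is essential and not isotopic to $d$, because $d\cup d'$ cuts $S$ into two pieces of positive genus. Since $\Lambda$ splits, $d$ is good. ∎

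We now find an essential separating curve $s$ with two properties:

(i) every nonseparating curve disjoint from $s$ is good;

(ii) some good curve meets each side of $s$ in a single nonseparating arc.

This will finish the proof. By the classification of surfaces, a pair of curves as in (ii) is determined up to homeomorphism by the genera of the two sides. So the good curve in (ii) is a connecting curve of a Lickorish system whose other curves all miss $s$. By (i), $\Lambda=\mathrm{Mod}$.

In both cases below, note that a family of arcs cutting a side of $s$ into discs contains a nonseparating arc, since the corresponding loops generate homology.

*Case 1: there is no crossing edge.* Take $s=c$. It separates, and it is essential because it is a closed geodesic. Lemma 4, applied to the top bands and to the bottom bands, gives (i). For (ii), choose $e^+$ and $e^-$ with nonseparating arcs and take the curve $m$.

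*Case 2: there is a crossing edge $e_0$.* Put $b=b_{e_0}$, $N=A\cup B_{e_0}$ and $s=\partial N$. Then $N$ is a one-holed torus containing the good curves $b$ and $c$, which meet once. So $s$ and all nonseparating curves in $N$ are good.

For each edge $e\neq e_0$, choose a good curve $d_e$ passing once over $B_e$:

- If $e$ is crossing, take $d_e=b_e$, disjoint from $b$. Then $(b,c,d_e)$ is a chain.
- If $e$ is top or bottom, let $d_e$ be the side curve of its band that meets $b$ once. Then $(c,b,d_e)$ is a chain.

In either case $N\cup B_e$ is a neighbourhood of the chain. Its two boundary curves are good by the chain relation. They are the side curves of the core of $B_e$, viewed as an arc in $Y=\overline{S\setminus N}$.

These arcs cut $Y$ into discs, so Lemma 4 gives (i). For (ii), take a curve $d_e$ whose arc in $Y$ is nonseparating. Its arc in $N$ meets $b$ or $c$ once, so that arc is nonseparating too. ∎

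## 5. Proof of the Theorem

By A, it suffices to show that every $\Gamma$-invariant $f\in L^2(X)$ is constant.

The torus $J=\mathrm{Hom}(\pi,Z)$ acts on $X$ by multiplication and preserves $\nu$. Decompose $f=\sum f_v$ according to the characters $v\in\hat J\cong H_1(S;\mathbb Z)^{\dim Z}$. The norm $\|f_v\|$ is constant along each $\Gamma$-orbit in $\hat J$.

If $v\ne0$, then by C some curve $\gamma$ with $T_\gamma\in\Gamma$ has nonzero algebraic intersection with a coordinate of $v$. The characters $T_\gamma^kv$ are then distinct, so $f_v=0$.

Thus $f$ descends to $X/J$, which is a component of the character variety of $G/Z$ with its usual measure class. If $G/Z$ is trivial we are done. Otherwise we may assume that $G$ is semisimple.

The stabilizer of $f$ contains $\Gamma$, and it splits by B. By C it equals $\mathrm{Mod}$. By D, $f$ is constant. ∎

## 6. Proof of D

We keep the notation of §3 and put $d=\dim K$. We use two general facts about the simply connected group $K$:

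- the fibres of $\kappa_h$ are connected [AMM, Theorem 7.2];
- the coordinate ring of $K_{\mathbb C}^{2h}$ is a unique factorization domain whose units are constants [P, Ro].

Consider three kinds of move on $K^{2h}$. Each depends on an element $z$ commuting with a word $w$, and changes only the entries shown.

| Move | $w$ | Effect |
|---|---|---|
| $\alpha_i$ | $a_i$ | $b_i\mapsto b_iz$ |
| $\beta_i$ | $b_i$ | $a_i\mapsto a_iz$ |
| $\gamma_i$ | $b_i^{-1}a_{i+1}$ | $(a_i,b_i,a_{i+1},b_{i+1})\mapsto(a_iz^{-1},\,zb_iz^{-1},\,za_{i+1}z^{-1},\,b_{i+1}z^{-1})$ |

Each move preserves its word $w$ and the product $\kappa_h$. The first two preserve every commutator $k_j=[a_j,b_j]$. The move $\gamma_i$ changes only $k_i$ and $k_{i+1}$, and it sends
$$k_i\mapsto k_i[b_i,z].\tag{3}$$

Taking $z=w$ gives automorphisms of the free group, which are standard Dehn twists. We denote them by the same letters. They preserve Haar measure and generate a group $\Delta_h$.

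Taking $z=\exp(s\nabla\chi(w))$, where $\chi$ is a real polynomial class function, gives a flow with a polynomial vector field. Call these fields *twist fields*. At a regular $w$ the gradients $\nabla\chi(w)$ span $\mathfrak z(w)$, since the Weyl group acts freely on the regular elements of $\mathbb T$.

**Lemma 5.** *For every $h\ge1$, the group $\Delta_h$ acts ergodically on almost every fibre of $\kappa_h$.*

*Proof.* By ergodic decomposition, it suffices to show that a bounded $\Delta_h$-invariant function $f$ on $K^{2h}$ is a.e. a function of $\kappa_h$.

Let $\mathcal V$ be the set of $\Delta_h$-translates of twist fields. They are tangent to the fibres. Each word $w$ is Haar distributed, so it almost surely generates a maximal torus. By Lemma 1, $\mathcal V$ kills every bounded $\Delta_h$-invariant function.

*Step 1: the rank of $\mathcal V$ at $(t,n,\dots,t,n)$ is at least $(2h-1)d$.* We trivialize tangent spaces by left translation.

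Pull back the $\beta_i$-fields by $\alpha_i^j$. They move $a_i$ in the directions $\mathfrak z(nt^j)$, which span $\mathfrak t^\perp$ by Lemma 2. The $\alpha_i$-fields fix $a_i$ and add $r$ dimensions. So each handle supplies $d$ independent directions, all preserving every $k_j$.

By (3), the $\gamma_i$-fields move $k_i$ in the directions
$$(\mathrm{Ad}\,b_i-1)\,\mathfrak z(w)=(\mathrm{Ad}\,a_{i+1}-1)\,\mathfrak z(w).$$
After pulling back by $\alpha_i^j$, these are $(\mathrm{Ad}\,t-1)\,\mathfrak z(t^{-1}nt^j)$, which together span $\mathfrak t^\perp$. After pulling back by $\beta_{i+1}$, we have $w=n^{-1}tn$, and they are $(\mathrm{Ad}\,n-1)\mathfrak t=\mathfrak t$.

Thus $k_i$ can be moved in every direction while $k_1,\dots,k_{i-1}$ stay fixed. This supplies $(h-1)d$ further dimensions.

*Step 2: the rank drops only in codimension two on almost every fibre.* Let $W\subset K_{\mathbb C}^{2h}$ be the set where $\mathcal V$ has rank less than $(2h-1)d$. It is a proper, $\Delta_h$-invariant algebraic subset.

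By unique factorization, the union of its hypersurface components has a reduced equation $P$, unique up to a constant. Take $P=1$ if there are no such components. Each element of $\Delta_h$ multiplies $P$ by a constant. This constant has modulus one, since the maximum of $|P|$ on the Zariski dense set $K^{2h}$ is preserved.

So $|P|^2$ is invariant and is killed by $\mathcal V$. Its differential therefore vanishes on $\ker d\kappa_h$ at the regular points outside $W$, and by continuity at all regular points. Hence $|P|$ is constant on the fibre over each regular value.

Since $\{P=0\}$ is null in $K^{2h}$, almost every fibre misses it entirely. The rest of $W$ has codimension at least two, and so it meets almost every fibre in codimension at least two.

*Step 3.* Near each regular point outside $W$, the fields $\mathcal V$ span the fibre directions. So $f$ is a.e. a function of $\kappa_h$ on a neighbourhood of that point. Countably many such neighbourhoods suffice. Almost every fibre is a connected manifold, and by Step 2 it stays connected when $W$ is removed. Hence $f$ is a.e. constant on almost every fibre. ∎

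*Proof of D.* Let $f$ be a bounded $\mathrm{Mod}$-invariant function on $X$, and pull it back to $R=\kappa_g^{-1}(\tau)$. Lift $\nu$ using Haar measure on conjugation orbits and the finite cover $R\to\mathcal R$. This gives a $\Delta_g$-invariant probability measure in the Lebesgue class of the irreducible part of $R$.

Let $R^\circ$ be the set where both $(a_1,b_1)$ and $(a_2,\dots,b_g)$ are irreducible. It is open, and it has full measure by Lemma 3. The map $k_1:R^\circ\to K$ is a submersion, whose fibre over almost every $k$ is
$$\kappa_1^{-1}(k)\times\kappa_{g-1}^{-1}(k^{-1}\tau).$$
Lemma 5, applied to the two factors, gives $f=F\circ k_1$ for some class function $F$.

Fix a regular $k\in\mathbb T$. By Lemma 2, choose $a,b\in\mathbb T$ with $[a,n]=k$ and $[nt,b]=k^{-1}\tau$. Put
$$\rho=(a,n,nt,b,1,\dots,1).$$
This point lies in $R^\circ$, because both commutators are regular and $\mathrm{Ad}\,n$ fixes no nonzero vector of $\mathfrak t$. Near $\rho$, three families of fields kill $f$:

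- The fields tangent to the fibres of $k_1$.
- The conjugation fields. At $\rho$ they move $k_1$ in the directions $\mathfrak t^\perp$.
- The $\gamma_1$-fields. These kill $f$ by Lemma 1 and (2), since $w=b_1^{-1}a_2$ represents a nonseparating simple curve. At $\rho$ we have $w=t$, so by (3) they move $k_1$ in the directions $(\mathrm{Ad}\,n-1)\mathfrak t=\mathfrak t$.

Together they span $T_\rho R^\circ$. So $f$ is a.e. constant near $\rho$, and $F$ is a.e. constant near $k$. By conjugation, the same holds near every regular element of $K$. The regular elements form a connected open set of full measure, since their complement has codimension three. Hence $F$ is a.e. constant. ∎
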